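\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\bc}{{\mathbb C}}
\newcommand{\bp}{{\mathbb P}}
\newcommand{\bz}{{\mathbb Z}}
\newcommand{\kb}{\bar{\kappa}}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{On rational cuspidal plane curves whose complement contains an affine line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $C\subset\bp^2$ be a complex rational cuspidal curve of degree $d\geq 3$,
with cusps $p_1,\ldots,p_\nu$. A basic problem is to understand how the degree
restricts the topology of these cusps. Fern\'andez de Bobadilla, Luengo,
Melle-Hern\'andez and N\'emethi \cite{FLMN} proposed a restriction in terms of
the characteristic polynomials $\Delta_i(t)$ of the local monodromies.
The product $\Delta:=\prod_i\Delta_i$ has degree $2\delta=(d-1)(d-2)$, and
$$\Delta(t)=1+(t-1)\delta+(t-1)^2Q(t)$$
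for a polynomial $Q$. For $0\leq l\leq d-3$ denote by $c_l$ the coefficient of
$t^{(d-3-l)d}$ in $Q$, and put
$$N_l:=c_l-(l+1)(l+2)/2.$$
Their conjecture was that $N_l\leq 0$ for all $l$. Their main result concerns
the logarithmic Kodaira dimension $\kb$ of $U:=\bp^2\setminus C$.

\vspace{2mm}

\noindent{\bf Theorem 1} \cite{FLMN}{\bf .} {\em If $\kb(U)\leq 1$, then
$N_l=0$ for $l=0,\ldots,d-3$, whatever the number of cusps.}

\vspace{2mm}

The original proof goes through the classifications of these curves due to
Kashiwara and Tono. It computes the semigroups of each family and checks the
identity by an argument adapted to that family. Later, Borodzik and Livingston
\cite{BL} used Heegaard Floer homology to prove $N_l=0$ whenever $\nu=1$.
For $\nu=2$ their theorem yields the inequality $N_l\leq0$ \cite{BN,NP}, which
can be strict, and for $\nu=3$ the conjecture fails \cite{BN}. So the shortest
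route to Theorem 1 that we know of in the literature combines \cite{BL} with
Tono's classification of the bicuspidal curves and the computation in
\cite[\S8]{FLMN}.

Here we give a short proof which uses neither Floer theory nor a list of
curves. It determines no Puiseux pair, and the number of cusps plays no role.
By an {\em affine line} in $U$ we mean a closed curve isomorphic to $\bc$.
Standard facts about open surfaces show that $U$ contains one when $\kb(U)\leq1$
(see \ref{lines}). Hence it is enough to prove the following.

\vspace{2mm}

\noindent{\bf Theorem 2.} {\em If $U$ contains an affine line, then $N_l=0$
for $l=0,\ldots,d-3$.}

\vspace{2mm}

The proof has three steps.

\vspace{1mm}

(a) The closure $A$ of the line meets $C$ in a single point. We consider the
pencil spanned by multiples of $C$ and $A$, and a two-variable Alexander
polynomial $\Pi(t,s)$ which specializes to the data of $C$ at $s=1$ and to
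those of $A$ at $t=1$ (section 3).

(b) If the general fibre of the pencil in $U$ is $\bc$, a degree count confines
the exponents of $\Pi$ to a narrow strip. This gives a reciprocity law between
$C$ and $A$, and the theorem follows (section 4).

(c) Otherwise the pencil is a fibre bundle over $\bc^*$. Its monodromies at $0$
and $\infty$ are inverse to each other, and the theorem follows from this by
orthogonality of characters (section 5).

\vspace{1mm}

Some of the ideas are borrowed. The generating function of \ref{roots} comes
from \cite[\S2]{FLMN}; we reprove the little that we need about it. When $A$ is
a line, the study of the pencil through Euler characteristics and monodromy is
the method of Suzuki \cite{Su1} and of Zaidenberg and Lin \cite{ZL}; see also
\cite{NR}. The pencils of step (b) are those classified by Kashiwara
\cite{Ka}, and pencils with one base point on a unicuspidal curve were studied
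in \cite{DM}. The proportionality used in \ref{div} is a familiar property of
linking numbers in splice diagrams \cite{EN}. We have not found the reciprocity
law \ref{recip} or the computation \ref{final} in the literature.

If $\kb(U)=2$, then $U$ contains no affine line \cite{MT}. Our argument
therefore says nothing about that case, which \cite{BL} settles for $\nu=1$.

\section{The conjecture at roots of unity. Tools and first reductions.}

\subsection{Classical results.}\label{tools}
Besides A'Campo's formula \cite{AC} for the zeta function of a monodromy, we
use the following four results.

\vspace{1mm}

(T1) {\em Let $V$ be a smooth affine surface. If $\kb(V)=-\infty$, then $V$ has
a morphism onto a curve with general fibre $\bc$. For any such morphism, every
irreducible component of every fibre is an affine line. If $\kb(V)=1$, then $V$
has a morphism onto a curve with general fibre $\bc^*$.} These are theorems of
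Fujita, Miyanishi--Sugie and Kawamata; see \cite[Chapters 2 and 3]{Mi}.

\vspace{1mm}

(T2) {\em The complement of a rational cuspidal plane curve never has $\kb=0$}
\cite{Ts,Or}. This is quoted in the same way in \cite{FLMN}.

\vspace{1mm}

(T3) {\em Let $\vp:V\to B$ be a morphism from a smooth affine surface onto a
smooth curve. Assume that the general fibre $\Phi$ is irreducible and is
neither $\bc$ nor $\bc^*$. Then $\chi(V)\geq\chi(B)\chi(\Phi)$, with equality
only if $\vp$ is a $C^\infty$ locally trivial fibration.} This is the
Suzuki--Zaidenberg formula \cite{Su2,Za}; see also \cite{Gu}.

\vspace{1mm}

(T4) {\em The Alexander polynomial $\Theta(t,s)$ of a plane curve germ with two
branches, normalized as in (2) below, is a polynomial with nonnegative
coefficients.} Indeed, by \cite[Theorem 2]{CDG} each coefficient is the Euler
characteristic of $(L\cap(\bc^*)^2)/\bc^*$ for some linear subspace
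$L\subset\bc^2$. This quotient is empty, a point, or $\bc^*$.

\subsection{Lemma.}\label{lines} {\em If $\kb(U)\leq1$, then $U$ contains an
affine line. In particular, Theorem 2 implies Theorem 1.}

\begin{proof}
By (T1) and (T2) we may assume that $U$ has a fibration with general fibre
$\bc^*$. Since $\chi(U)=1$ and $\chi(\bc^*)=0$, some fibre has positive Euler
characteristic. Then so has one of its irreducible components. The fibration
extends to a $\bp^1$-fibration of a smooth completion of $U$, so this component
is an affine open subset of $\bp^1$. Hence it is $\bc$.
\end{proof}

\subsection{Notation.}
For a power series $G=\sum G_kt^k$ write $G^{(d)}(T):=\sum_kG_{kd}T^k$. Set
$$H(T):=\Big(\frac{\Delta(t)}{(1-t)^2}\Big)^{(d)}.$$
This is a rational function whose only pole is $T=1$. For $\zeta\neq0,1$ one has
\begin{equation*}
d\cdot H(\zeta)=\sum_{\xi^d=\zeta}\frac{\Delta(\xi)}{(1-\xi)^2}.\tag{1}
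\end{equation*}

\subsection{Lemma.}\label{roots} {\em If $H(\zeta)=0$ for every $d$-th root of
unity $\zeta\neq1$, then all the $N_l$ vanish.}

\begin{proof}
We have $\Delta/(1-t)^2=1/(1-t)^2-\delta/(1-t)+Q$, and $\deg Q=d(d-3)$.
Fix $k\geq0$ and put $l=d-3-k$. The coefficient of $T^k$ in $H$ is
$kd+1-\delta$, plus $c_l$ if $l\geq0$. Its coefficient in $(1-T^d)/(1-T)^3$ is
$kd+1-\delta$, plus $(l+1)(l+2)/2$ if $l\geq0$. Therefore
$$H(T)=\frac{1-T^d}{(1-T)^3}+\sum_{l=0}^{d-3}N_lT^{d-3-l}.$$
By hypothesis the last sum has $d-1$ roots, while its degree is at most $d-3$.
\end{proof}

\section{The pencil attached to an affine line.}

\subsection{The resolution.}\label{setup}
Let $A\subset\bp^2$ be the closure of an affine line in $U$, and let $a=\deg A$.
Then $A$ meets $C$ in one point $p$, which may be a smooth point of $C$.
The curve $A$ is smooth away from $p$ and has one branch at $p$, and
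$(A\cdot C)_p=ad$. The affine surface $W:=\bp^2\setminus(A\cup C)$ has
$\chi(W)=3-3=0$.

Let $f$ and $g$ be equations of $C$ and $A$. Put $a'=a/\gcd(a,d)$ and
$d'=d/\gcd(a,d)$, and consider
$$\vp:=f^{a'}/g^{d'}.$$
By blowing up points over $p$ and over the cusps of $C$, we obtain
$X\to\bp^2$ such that $\vp:X\to\bp^1$ is a morphism and the preimage
$D=\bigcup_vD_v$ of $A\cup C$ has simple normal crossings. It is a tree of
rational curves, and it contains the fibres $F_0$ and $F_\infty$ of $\vp$.
Denote the strict transforms by $\tilde C$ and $\tilde A$. Let $F$ be a general
fibre, and let $\Phi:=F\setminus D$ be the corresponding fibre of $\vp:W\to\bc^*$.

Let $f_v$ and $g_v$ be the multiplicities of $D_v$ in the total transforms of
$C$ and $A$. Let $e_v+2$ be the number of neighbours of $D_v$ in $D$, and put
$$x_v:=t^{f_v}s^{g_v}.$$
We give the monomial $t^is^j$ the {\em weight} $a'i-d'j$. The weight $\mu_v$ of
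$x_v$ is then the order of $\vp$ along $D_v$. Thus $\mu_v>0$ exactly on $F_0$,
and $\mu_v<0$ exactly on $F_\infty$.

\subsection{Lemma.}\label{pencil} {\em

(a) The fibres of $\vp:X\to\bp^1$ are connected, so $\Phi$ is irreducible.

(b) Exactly one component $E$ of $D$ is not contained in a fibre. It lies over $p$.

(c) $\Phi$ is not isomorphic to $\bc^*$.}

\begin{proof}
(a) Let $\vp=\rho\circ\psi$ be the Stein factorization. The exceptional curves
span a negative definite lattice, so every fibre of $\psi$ contains a
nonexceptional curve. The only such curves in $F_0$ and $F_\infty$ are
$\tilde C$ and $\tilde A$. Hence $\rho$ is totally ramified over $0$ and
$\infty$, and $\deg\rho$ divides both $a'$ and $d'$.

(b) Such a component exists because $D$ is connected. It meets both of the
disjoint connected curves $F_0$ and $F_\infty$, so a second one would create a
cycle in $D$. The components not lying over $p$ belong to $F_0$ or $F_\infty$.

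(c) Otherwise $F\cong\bp^1$ and $F\cdot E=2$. Write $F=kh-G$ in $\Pic X$, where
$h$ is the pull-back of a line and $G$ belongs to the lattice spanned by the
exceptional curves. This lattice is unimodular, and $G$ has even intersection
with each exceptional curve. So $G=2G'$. Now $F^2=0$ reads $k^2=-4G'^2$, so $k$
is even and $F=2F'$. Then $F'^2=0$ and $K_X\cdot F'=-1$, which is impossible
since $F'^2+K_X\cdot F'$ is even.
\end{proof}

\subsection{The polynomial $\Pi$.}\label{Pi}
The Alexander polynomial of the germ $(C\cup A,p)$ is given by the
Eisenbud--Neumann formula \cite{EN}:
\begin{equation*}
\Theta(t,s)=\prod_{D_v\text{ over }p}(1-x_v)^{e_v}.\tag{2}
\end{equation*}
We define $\Pi(t,s):=\Theta(t,s)\prod_{p_i\neq p}\Delta_i(t)$.
For $p_i\neq p$, A'Campo's formula says that the product of the
$(1-x_v)^{e_v}$ over $p_i$ is $\Delta_i(t)/(1-t)$. The curve $\tilde C$ has one
neighbour over $p$ and one over each $p_i\neq p$, and $\tilde A$ has a single
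neighbour. Hence
\begin{equation*}
\frac{\Pi(t,s)}{(1-t)(1-s)}=\prod_{\text{all }v}(1-x_v)^{e_v}.\tag{3}
\end{equation*}

Let $\Delta_A$ be the characteristic polynomial of $(A,p)$. Deleting $\tilde A$
from $D$ lowers $e_v$ by one for its neighbour, and this neighbour has $f_v=ad$.
The same holds with the roles of the two curves exchanged. So A'Campo's formula
for $(C,p)$ and $(A,p)$, together with $\Delta_i(1)=1$, gives the Torres relations
\begin{equation*}
\Pi(t,1)=\Delta(t)\,\frac{1-t^{ad}}{1-t},\qquad
\Pi(1,s)=\Delta_A(s)\,\frac{1-s^{ad}}{1-s}.\tag{4}
\end{equation*}
In particular, $\Pi(1,1)=ad$.

Finally, let $h_0$ and $h_\infty$ be the monodromies of $H_1(\Phi)$ around $0$
and $\infty$. A'Campo's formula for these two degenerations reads
\begin{equation*}
\frac{\det(1-qh_0)}{1-q}=\prod_{\mu_v>0}(1-q^{\mu_v})^{e_v},\qquad
\frac{\det(1-qh_\infty)}{1-q}=\prod_{\mu_v<0}(1-q^{-\mu_v})^{e_v}.\tag{5}
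\end{equation*}
Taking degrees,
\begin{equation*}
\sum_{\mu_v>0}\mu_ve_v=-\chi(\Phi),\qquad \sum_{\mu_v<0}\mu_ve_v=\chi(\Phi).\tag{6}
\end{equation*}

\section{The case $\Phi\cong\bc$: a reciprocity law.}

\subsection{Proposition.}\label{recip} {\em Assume that $\Phi\cong\bc$, and put
$H_A:=(\Delta_A(s)/(1-s)^2)^{(a)}$. Then
$$(1-T^a)\,H(T)=(1-T^d)\,H_A(T).$$
In particular, $H(\zeta)=0$ if $\zeta^d=1$ and $\zeta^a\neq1$.}

\begin{proof}
The largest weight occurring in a polynomial is additive under products, and so
is the smallest. By (3) and (6), the largest weight in $\Pi$ is
$a'-\chi(\Phi)=a'-1$, and the smallest is $-d'+1$. Thus every monomial $t^is^j$
of $\Pi$ satisfies
$$-d<ai-dj<a.$$
If $i>ld$ and $j\leq la$ for an integer $l$, then $ai-dj\geq a$. If $i\leq ld$
and $j>la$, then $ai-dj\leq-d$. Both are excluded, so
$\lceil i/d\rceil=\lceil j/a\rceil$.

Write $\Pi=\sum\pi_{ij}t^is^j$, and notice that
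$(t^i/(1-t))^{(d)}=T^{\lceil i/d\rceil}/(1-T)$. By (4),
$$(1-T^a)H(T)=\Big(\frac{\Pi(t,1)}{1-t}\Big)^{(d)}
=\frac{\sum\pi_{ij}T^{\lceil i/d\rceil}}{1-T},$$
$$(1-T^d)H_A(T)=\Big(\frac{\Pi(1,s)}{1-s}\Big)^{(a)}
=\frac{\sum\pi_{ij}T^{\lceil j/a\rceil}}{1-T}.$$
The right hand sides agree. The last assertion holds because the only pole of
$H_A$ is $T=1$.
\end{proof}

\subsection{Proof of Theorem 2 when $\Phi\cong\bc$.}\label{first}
In this case $\vp:U\to\bp^1\setminus\{0\}$ is a fibration with general fibre
$\bc$. Its generic fibre is the affine line over the function field of the base,
whose Picard group is trivial. Hence the components of the fibres generate
$\Pic U$, which the degree identifies with $\bz/d$.

Fix $\zeta\neq1$ with $\zeta^d=1$. By the above, some fibre has a component
whose closure $A_1$ satisfies $\zeta^{\deg A_1}\neq1$. This component is an
affine line by (T1), so section 3 applies to it and provides a function $\vp_1$.
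On a general fibre of $\vp$ the function $\vp_1$ has neither zeros nor poles,
so it is constant there. By \ref{pencil}(a), the general fibre of $\vp_1$ is
therefore also $\bc$. Applying \ref{recip} to $A_1$ gives $H(\zeta)=0$, and
\ref{roots} ends the proof. \qed

\subsection{Example.}
Let $C$ be the quintic with Puiseux pair $(2,13)$, and let $A$ be the conic
which meets it only at the cusp. Then $\Pi=(1+t^{13}s^5)\sum_{k=0}^4t^{2k}s^k$.
On these ten monomials both $\lceil i/5\rceil$ and $\lceil j/2\rceil$ take the
values $0,1,1,2,2,3,3,4,4,5$. This gives $H=(1-T^5)/(1-T)^3$.

\section{The case $\Phi\not\cong\bc$: comparison of the two monodromies.}

In this section $\Phi\not\cong\bc$. Since $\chi(W)=\chi(\bc^*)=0$, it follows
from \ref{pencil} and (T3) that {\em $\vp:W\to\bc^*$ is a locally trivial
fibration}.

\subsection{Lemma.}\label{div} {\em If $\mu_u\geq0$, then $d$ divides $g_u$.
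Moreover, $\gcd(a,d)=1$.}

\begin{proof}
Step 1. We claim that
\begin{equation*}
ad\mid g_uf_v\quad\text{whenever }D_u\not\subset F_\infty\text{ and }
D_v\subset F_\infty\cup E.\tag{7}
\end{equation*}
We may assume that both curves lie over $p$, since otherwise $g_uf_v=0$.
Let $S$ index the curves over $p$ which are not in $F_\infty$. They include $E$,
$D_u$, and the neighbour $D_w$ of $\tilde C$ over $p$. Take a small disc
transversal to $D_v$ at a general point. Its image is a germ $\gamma$ at $p$;
let $\gamma_k$ be the multiplicity of $D_k$ in its total transform.

If $m\in S$ and $D_m\neq E$, then $D_m$ lies in a fibre other than $F_\infty$.
So it meets neither $F_\infty$ (which contains $\tilde A$) nor the disc.
Therefore both $(g_k)_{k\in S}$ and $(\gamma_k)_{k\in S}$ solve the system
$$\sum_{k\in S}y_k\,D_k\cdot D_m=0\qquad(m\in S,\ D_m\neq E).$$
By negative definiteness a solution is determined by its value at $E$, so the
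two vectors are proportional. Since $g_w=(A\cdot C)_p=ad$ and
$\gamma_w=(\gamma\cdot C)_p=f_v$, we get $g_uf_v=ad\,\gamma_u$.

Step 2. Let $Y\subset X$ be the preimage of a small disc around $\infty$.
It retracts onto the tree of spheres $F_\infty$, so it is simply connected.
Hence $H_1(Y\setminus D)$ is generated by the meridians of the curves
$D_v\subset F_\infty\cup E$. By local triviality, the inclusion
$Y\setminus D\subset W$ is a homotopy equivalence. Furthermore, $H_1(W)$ maps
onto $H_1(\bp^2\setminus C)=\bz/d$, and the meridian of $D_v$ goes to $f_v$.
Thus these $f_v$ generate $\bz/d$, and (7) gives $d\mid g_u$ whenever
$D_u\not\subset F_\infty$.

The same argument at $0$ shows that the $g_u$ with $D_u\subset F_0\cup E$
generate $H_1(\bp^2\setminus A)=\bz/a$. They are multiples of $d$, so
$\gcd(a,d)=1$.
\end{proof}

\subsection{Splitting $\Pi$.}\label{split}
Group the factors in (2) according to the sign of $\mu_v$, and write
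$\Theta=\Theta_+\Theta_0\Theta_-$. {\em Each of these three factors is a
polynomial with nonnegative integer coefficients and constant term $1$.}

To see this, use the finer decomposition $\Theta=\prod_r\Theta_r$, in which
$\Theta_r$ collects the $v$ with a given ratio $f_v/g_v=r$. Binomials $1-x_v$
with different ratios are coprime, so by (T4) every $\Theta_r$ is a polynomial.
Its coefficients are integers and its constant term is $1$. Now take the terms
$t^is^j$ of $\Theta$ for which $i-rj$ is minimal. Their sum is $\Theta_r$
multiplied by one term from each of the other factors. By (T4) the coefficients
of $\Theta_r$ all have the same sign, so they are nonnegative.

Put
$$M:=\Theta_-,\qquad P:=\Pi/M=\Theta_+\Theta_0\prod_{p_i\neq p}\Delta_i(t),
\qquad c:=\Theta_0(1,1)\geq1.$$
By \ref{div}, {\em $P$ is a polynomial in $t$ and $s^d$}, and $a'=a$, $d'=d$.

Since $\vp$ is locally trivial over $\bc^*$, we have $h_\infty=h_0^{-1}$.
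The eigenvalues of $h_0$ are roots of unity and are permuted by complex
conjugation. So the two products in (5) are equal. The substitution
$(t,s)=(q^a,q^{-d})$ sends $x_v$ to $q^{\mu_v}$ and $\Theta_0$ to $c$. As in
(3), the first product is then $P(q^a,q^{-d})/(c(1-q^a))$, and the second is
$M(q^{-a},q^d)/(1-q^d)$. We obtain
\begin{equation*}
(1-q^d)\,P(q^a,q^{-d})=c\,(1-q^a)\,M(q^{-a},q^d).\tag{8}
\end{equation*}

\subsection{Lemma.}\label{resid} {\em One has $c=1$ and
$M=\sum_{k=1}^dt^{i_k}s^{j_k}$, where the $i_k$ are distinct modulo $d$.}

\begin{proof}
Write $M$ as a sum of $n:=M(1,1)\geq 1$ monomials, with repetitions allowed.
Let $q$ run over the $d$-th roots of unity other than $1$. As $\gcd(a,d)=1$,
(8) shows that $M(t,1)$ vanishes at all of them. So the exponents of $t$ in $M$
are equidistributed modulo $d$, and $d\mid n$. Dividing (8) by $1-q$ and setting
$q=1$ gives $dP(1,1)=can$. On the other hand, $nP(1,1)=\Pi(1,1)=ad$. Hence
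$cn^2=d^2$, which forces $n=d$ and $c=1$.
\end{proof}

\subsection{Proof of Theorem 2 when $\Phi\not\cong\bc$.}\label{final}
Fix $\zeta\neq1$ with $\zeta^d=1$. Since $\gcd(a,d)=1$, we have $\zeta^a\neq1$,
and there is $\eta\neq1$ with $\eta^d=1$ and $\eta^a=\zeta^{-1}$.
If $\xi^d=\zeta$, then $\xi^d\eta^a=1$, so $(\xi,\eta)=(q^a,q^{-d})$ for some $q$.
Moreover $P(\xi,\eta)=P(\xi,1)$, as $P$ is a polynomial in $t$ and $s^d$.
Thus (8) becomes
$$(1-\eta^{-1})\,\frac{P(\xi,1)}{1-\xi}=M(\xi^{-1},\eta^{-1}).$$
Multiplying by $M(\xi,1)$ and using (4), we find
$$(1-\eta^{-1})(1-\zeta^a)\,\frac{\Delta(\xi)}{(1-\xi)^2}
=M(\xi^{-1},\eta^{-1})\,M(\xi,1)=\sum_{k,m}\xi^{i_m-i_k}\eta^{-j_k}.$$
Now sum over the $d$ values of $\xi$. By \ref{resid} only the terms with $k=m$
survive, so (1) gives
$$(1-\eta^{-1})(1-\zeta^a)\,H(\zeta)=\sum_k\eta^{-j_k}=M(1,\eta^{-1}).$$
The second relation in (4) shows that $\Pi(1,\eta^{-1})=0$, whereas
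$P(1,\eta^{-1})=P(1,1)\neq0$. Therefore $M(1,\eta^{-1})=0$ and $H(\zeta)=0$.
By \ref{roots}, this completes the proof of Theorem 2, and with it that of
Theorem 1. \qed

\subsection{Example.}
Tono's unicuspidal curve of degree $10$ with $\kb=1$ (see \cite[\S7]{FLMN}) has
semigroup $\langle6,9,34\rangle$. It meets a cuspidal cubic $A$ in a single
point. With $u=t^3s$ and $y=t^{34}s^{10}$ one has
$$M=1+u^2+u^3+\cdots+u^9+u^{11},\qquad P=1+y+y^2.$$
The exponents of $t$ in $M$ represent each class modulo $10$ once, and (8) is
the identity
$$(1-q^{10})(1+q^2+q^4)=(1-q^3)(1+q^2+q^3+\cdots+q^9+q^{11}).$$

\begin{thebibliography}{99}

\bibitem{AC} N. A'Campo, La fonction z\^eta d'une monodromie,
{\em Comment. Math. Helv.} {\bf 50} (1975), 233--248.

\bibitem{BN} J. Bodn\'ar and A. N\'emethi, Lattice cohomology and rational
cuspidal curves, {\em Math. Res. Lett.} {\bf 23} (2016); arXiv:1405.0437.

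\bibitem{BL} M. Borodzik and C. Livingston, Heegaard Floer homology and rational
cuspidal curves, {\em Forum Math. Sigma} {\bf 2} (2014); arXiv:1304.1062.

\bibitem{CDG} A. Campillo, F. Delgado and S. M. Gusein-Zade, The Alexander
polynomial of a plane curve singularity via the ring of functions on it,
{\em Duke Math. J.} {\bf 117} (2003), 125--156; arXiv:math/0205111.

\bibitem{DM} D. Daigle and A. Melle-Hern\'andez, Linear systems associated to
unicuspidal rational plane curves, arXiv:1202.6146.

\bibitem{EN} D. Eisenbud and W. Neumann, {\em Three-dimensional link theory and
invariants of plane curve singularities}, Ann. of Math. Studies 110,
Princeton, 1985.

\bibitem{FLMN} J. Fern\'andez de Bobadilla, I. Luengo-Velasco,
A. Melle-Hern\'andez and A. N\'emethi, On rational cuspidal projective plane
curves, {\em Proc. London Math. Soc.} {\bf 92} (2006), 99--138;
arXiv:math/0410611.

\bibitem{Gu} R. V. Gurjar, A new proof of Suzuki's formula,
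{\em Proc. Indian Acad. Sci. Math. Sci.} {\bf 107} (1997), 237--242.

\bibitem{Ka} H. Kashiwara, Fonctions rationnelles de type $(0,1)$ sur le plan
projectif complexe, {\em Osaka J. Math.} {\bf 24} (1987), 521--577.

\bibitem{Mi} M. Miyanishi, {\em Open algebraic surfaces}, CRM Monograph Series
12, Amer. Math. Soc., 2001.

\bibitem{MT} M. Miyanishi and S. Tsunoda, Absence of the affine lines on the
homology planes of general type, {\em J. Math. Kyoto Univ.} {\bf 32} (1992),
443--450.

\bibitem{NP} P. Nayar and B. Pilat, A note on the rational cuspidal curves,
arXiv:1406.3104.

\bibitem{NR} W. Neumann and L. Rudolph, Unfoldings in knot theory,
{\em Math. Ann.} {\bf 278} (1987), 409--439.

\bibitem{Or} S. Yu. Orevkov, On rational cuspidal curves. I. Sharp estimate for
degree via multiplicities, {\em Math. Ann.} {\bf 324} (2002), 657--673.

\bibitem{Su1} M. Suzuki, Propri\'et\'es topologiques des polyn\^omes de deux
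variables complexes, et automorphismes alg\'ebriques de l'espace $\bc^2$,
{\em J. Math. Soc. Japan} {\bf 26} (1974), 241--257.

\bibitem{Su2} M. Suzuki, Sur les op\'erations holomorphes du groupe additif
complexe sur l'espace de deux variables complexes,
{\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 10} (1977), 517--546.

\bibitem{Ts} S. Tsunoda, The complements of projective plane curves,
{\em RIMS K\^oky\^uroku} {\bf 446} (1981), 48--56.

\bibitem{Za} M. G. Zaidenberg, Isotrivial families of curves on affine surfaces
and characterization of the affine plane, {\em Math. USSR Izv.} {\bf 30} (1988),
503--532.

\bibitem{ZL} M. G. Zaidenberg and V. Ya. Lin, An irreducible simply connected
algebraic curve in $\bc^2$ is equivalent to a quasihomogeneous curve,
{\em Dokl. Akad. Nauk SSSR} {\bf 271} (1983), 1048--1052.

\end{thebibliography}

\end{document}
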